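\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\tr{\operatorname{tr}}
\def\osc{\operatorname{osc}}
\def\Ric{\operatorname{Ric}}
\def\reg{\mathrm{reg}}
\def\loc{\mathrm{loc}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[K\"ahler-Ricci flow across singular fibres]{H\"older and Ricci curvature estimates for the K\"ahler-Ricci flow across singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the collapsing K\"ahler-Ricci flow on a projective variety with log terminal singularities and semi-ample canonical divisor. We prove H\"older convergence of the metric, and convergence of the Ricci curvature, on the regular parts of the log terminal fibres of the Iitaka fibration. Below order two, the convergence is as regular as the limit allows. In particular it holds in every $C^{1,\a}$ on a Zariski open set, even when all the fibres are singular. The estimates across singular fibres are also new when the total space is smooth. In Kodaira dimension one, the log terminal condition on the fibre is necessary.
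\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behaviour of the normalized K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\partial_t\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad \omega(0)=\omega_0+\ddb\varphi_0
\end{equation}
on a minimal model $X$. Minimal models of dimension at least three are singular in general. We therefore let $X$ be a normal projective variety with log terminal singularities and semi-ample canonical divisor. Here $\omega_0$ is a K\"ahler form and $\varphi_0$ is a continuous $\omega_0$-plurisubharmonic function. The flow exists for all time and is smooth on $X_\reg$ for $t>0$ \cite{ST17,BG}. Let $f:X\to\Sigma$ be the Iitaka fibration. We write $\dim\Sigma=m$ and $\dim X=m+n$, and assume $m,n\geq1$. The expected limit of the flow is the generalized K\"ahler-Einstein metric $\omega_\Sigma$ of Song-Tian \cite{ST12,EGZ18}. It has continuous potentials and is smooth on a Zariski open subset of $\Sigma$.

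For smooth $X$, the flow is well understood away from the singular fibres. Song-Tian \cite{ST07,ST12} proved convergence as currents, and Fong-Zhang \cite{FZ} found the collapsing rate. Convergence in $C^0_\loc$ is due to Tosatti-Weinkove-Yang \cite{TWY}. Following Hein-Tosatti \cite{HT}, Fong-Lee \cite{FL} obtained smooth convergence for isotrivial fibrations and Chu-Lee \cite{CL} obtained the $C^\a_\loc$ estimate in general. Hein-Lee-Tosatti \cite{HLT} then proved smooth convergence and a local Ricci curvature bound, as conjectured by Song-Tian; see also \cite{Kong}. The Gromov-Hausdorff limit was identified by Lee-Tosatti-Zhang \cite{LTZ}.

The local convergence results above compare the flow with a reference metric built from the Ricci-flat metrics on smooth fibres. They say nothing at any point of a singular fibre, and on a singular minimal model every fibre may be singular. For $X$ with canonical singularities, Eyssidieux-Guedj-Zeriahi \cite{EGZ18} proved convergence of the potentials, assuming their Conjecture C that the fibrewise Ricci-flat metrics vary smoothly on a Zariski open set. For collapsing Calabi-Yau metrics on a smooth total space, Li \cite{Li} proved a lower bound for the metric up to mildly singular fibres.

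Our aim is to estimate the flow on the singular fibres themselves. Let $\Sigma^\circ\subset\Sigma_\reg$ be the set of points $z$ over which $f$ is flat and the scheme-theoretic fibre $X_z$ is normal with log terminal singularities. This set is Zariski open and dense. Put
\[
X^\circ=\bigcup_{z\in\Sigma^\circ}(X_z)_\reg ,
\]
the open subset of $f^{-1}(\Sigma^\circ)$ on which $f$ is a submersion of manifolds. For $1<\b<2$ we write $C^\b$ for $C^{1,\b-1}$.

\begin{thm}\label{main-Holder}
The current $\omega_\Sigma$ is a locally H\"older continuous K\"ahler metric on $\Sigma^\circ$. If it is of class $C^\b_\loc$ on an open set $V\subset\Sigma^\circ$, where $0<\b<2$, then for every $\a<\b$,
\[
\omega(t)\to f^*\omega_\Sigma\quad\text{in }C^\a_\loc\bigl(X^\circ\cap f^{-1}(V),\omega_0\bigr)\quad\text{as }t\to+\infty .
\]
In particular, the flow converges in a H\"older norm on each compact subset of $X^\circ$, and in $C^{1,\a}_\loc$ for every $\a<1$ on a Zariski open subset of $X$.
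\end{thm}

\begin{thm}\label{main-Ricci}
For every compact set $K\subset X^\circ$,
\[
\sup_K\bigl|\Ric(\omega(t))+f^*\omega_\Sigma\bigr|_{\omega(t)}\to0\quad\text{as }t\to+\infty .
\]
In particular the Ricci curvature is bounded on $K$ for large $t$. Moreover, for every $z\in\Sigma^\circ$, the metrics $e^t\omega(t)|_{X_z}$ converge locally smoothly on $(X_z)_\reg$ to the singular Ricci-flat metric in the class $[\omega_0|_{X_z}]$. These limits form a locally H\"older continuous family on $X^\circ$.
\end{thm}

For example, both theorems apply across the nodal fibres of a Lefschetz fibration with $n\geq2$. Over a curve, they cover all the fibres for which such a result is possible.

\begin{thm}\label{main-sharp}
Suppose $m=1$, and let $f$ be a submersion at $x\in X_\reg$. The following are equivalent:
\begin{enumerate}
\item[(i)] the fibre through $x$ is normal with log terminal singularities;
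\item[(ii)] $\omega(t)\to f^*\omega_\Sigma$ in $C^\a$ near $x$, for some $\a>0$;
\item[(iii)] $\omega(t)\leq C\omega_0$ on a fixed neighbourhood of $x$, for all large $t$.
\end{enumerate}
\end{thm}

We do not estimate the curvature at the critical points of $f$. When the generic fibre is singular, we do not prove convergence of order two or higher, nor Conjecture C of \cite{EGZ18}.

The proof uses no reference metric. We work with the Ricci potential $U$ and the matrix $H=(\langle dz^a,dz^b\rangle)$, where $z^a$ are coordinates on the base. The first solves the heat equation, the second is a subsolution, and cohomology fixes the fibre integral of $e^U\det H$. At scales larger than the fibres, the linearization of this constraint forces $H$ to solve the heat equation too. This resembles the Evans-Krylov argument. We turn it into an estimate by blowing up, in the spirit of \cite{HT,CL} and of the compactness method of Avellaneda-Lin \cite{AL}. The main difficulty is that the blow-up sequence might concentrate at the singular points of the fibres, where the geometry is unknown. We exclude this by a Hardy inequality, Lemma \ref{Hardy}. Its proof uses an auxiliary Monge-Amp\`ere equation, a device suggested by the work of Guo-Phong-Song-Sturm \cite{GPSS}.

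\section{Preliminary}

\subsection{Setting}
Put $N=m+n$. Let $\chi$ be a multiple of a Fubini-Study form on $\Sigma$ with $f^*\chi\in2\pi c_1(K_X)$. We omit $f^*$ from the notation. Let $\Omega$ be an adapted volume form on $X$ with $\ddb\log\Omega=\chi$. Since $X$ is normal, $\omega_0^N\leq C\Omega$. The flow is $\omega=\hat\omega_t+\ddb\varphi$, where $\hat\omega_t=(1-e^{-t})\chi+e^{-t}\omega_0$ and
\begin{equation}\label{MA}
\mu:=e^{nt}\omega^N=e^u\Omega,\qquad u=\dot\varphi+\varphi .
\end{equation}
We write $\Delta=\tr_\omega\ddb$, $\Box=\partial_t-\Delta$ and $\tau=\tr_\omega\chi$. Then
\[
\Ric(\omega)=-\chi-\ddb u,\qquad \Box u=\tau-m .
\]
Let $v_0=\int_{X_z}\omega_0^n$ for $z\in\Sigma^\circ$, let $c_0=\binom Nmv_0$, and define $F$ by $f_*\Omega=c_0F\chi^m$. By \cite[Theorem A]{EGZ18}, the equation
\begin{equation}\label{base}
\omega_\Sigma^m=e^\phi F\chi^m,\qquad\omega_\Sigma=\chi+\ddb\phi,
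\end{equation}
has a unique continuous solution, which is smooth on a Zariski open set.

Choose a log resolution $\pi:M\to X$ which is an isomorphism over $X_\reg$, and an effective divisor $E$ with support the whole exceptional set, such that $-E$ is $\pi$-ample. For a suitable Hermitian metric and small $c>0$, the function $\psi=c\log|\sigma_E|^2\leq-1$ has the property that $\omega_0+\ddb\psi$ extends from $X_\reg$ to a K\"ahler form $\omega_M$ on $M$. Write $\pi^*\Omega=\prod|\sigma_i|^{2a_i}dV_M$ with $a_i>-1$.

By its construction \cite{ST17,BG}, $\varphi$ is the limit in $C^\infty_\loc(X_\reg\times(0,\infty))$ of smooth solutions $\varphi_j$ on $M$ with uniformly bounded initial data. They solve \eqref{MA} with $\omega_0$ replaced by $\omega_0+j^{-1}\omega_M$ and $\Omega$ replaced by $\Omega_j=\prod(|\sigma_i|^2+j^{-1})^{a_i}dV_M$. The densities $\Omega_j/dV_M$ are bounded in $L^p$ for some $p>1$.

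\subsection{Known estimates}

\begin{thm}[{\cite[Theorem A]{DNGG}}]\label{Linfty}
Let $Z^d$ be a compact K\"ahler manifold and $\vartheta\geq0$ a smooth closed $(1,1)$-form with $V=\int_Z\vartheta^d>0$. Let $\nu$ be a probability measure such that $\int e^{-a(\xi-\sup\xi)}d\nu\leq A$ for some $a>0$ and all $\vartheta$-psh functions $\xi$. If $\xi$ is bounded and $\vartheta$-psh, $(\vartheta+\ddb\xi)^d=VW\nu$, and $\|W\|_{L^p(\nu)}\leq A$ with $p>1$, then $\osc\xi\leq C(d,a,p,A)$.
\end{thm}

\begin{prop}[\cite{SW}]\label{local}
If a K\"ahler-Ricci flow on a unit parabolic cylinder is uniformly equivalent to the Euclidean metric, then all its derivatives are uniformly bounded on smaller cylinders.
\end{prop}

\begin{thm}[\cite{Wang}]\label{C2a}
A continuous psh function on a ball, with bounded Laplacian and with positive H\"older continuous Monge-Amp\`ere density, is locally $C^{2,\a}$ for some $\a>0$.
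\end{thm}

We also use the standard cut-off functions. Let $\omega$ be a closed positive current with bounded potentials on a compact K\"ahler manifold $Z^d$, which is a K\"ahler metric outside an analytic set $S$. Take a quasi-psh function $\Psi\leq-1$ with analytic singularities along $S$. Put $\eta_k=\eta(\Psi/k)$, where $\eta$ is smooth, $0\leq\eta\leq1$, $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. The Chern-Levine-Nirenberg inequalities give
\begin{equation}\label{cutoff}
\int_Z\bigl(|\nabla\eta_k|^2+|\Delta\eta_k|\bigr)\,\omega^d\leq C/k ,
\end{equation}
where $C$ depends on $\omega$ only through the reference form and the bound on the potential.

\section{Lower order estimates}

\subsection{Global estimates}
Apart from the treatment of the singular set, the next three lemmas follow the smooth case \cite{ST16}. Related lower bounds for singular K\"ahler-Einstein metrics are proved in \cite{CCHSTT}.

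\begin{lma}\label{bounds}
For $t\geq1$ we have $|\varphi|+|\dot\varphi|\leq C$ and $\dot u\leq C$. For $1\leq t\leq T$,
\begin{equation}\label{poly}
\log\tr_\omega\omega_M\leq C_T|\psi|,\qquad\int_{X_\reg}|\nabla\psi|^2\,\omega^N\leq C_T .
\end{equation}
\end{lma}

\begin{proof}
We estimate the approximate solutions uniformly in $j$, and mostly drop the index. Their total volume is comparable to $e^{-nt}$.

Let $A(t)$ be the mean of $\varphi$ with respect to $\Omega_j$. Jensen's inequality gives $A'+A\leq C$. Compactness of quasi-psh functions gives $\sup\varphi\leq A+C$. Hence $\varphi\leq C$.

For the lower bound, solve $(\hat\omega_s+\ddb\Psi_s)^N=c_se^{-ns}\Omega_j$ with $\sup\Psi_s=0$. Here $c_s$ is comparable to $1$, and $|\Psi_s|\leq C$ by Theorem \ref{Linfty}. For $t\in[s,s+1]$ we have $\hat\omega_t\geq e^{-1}\hat\omega_s$. So at a spatial minimum of $\varphi-e^{-1}\Psi_s$ we have $\dot\varphi\geq-C-\varphi$. Therefore $\min\varphi(t)\geq e^{s-t}\min\varphi(s)-C$, and iteration gives $\varphi\geq-C$.

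Put $\rho=\dot\omega+\omega=\chi+\ddb u$ and $R_*=\tr_\omega\rho=\dot u+m$. Then
\[
\Box R_*=R_*-|\rho|^2\leq R_*-R_*^2/N,
\]
so $R_*\leq N/(1-e^{-t})$. Thus $\ddot\varphi+\dot\varphi\leq C$ for $t\geq1/4$. Together with $|\varphi|\leq C$ and the mean value theorem, this gives $|\dot\varphi|\leq C$ for $t\geq1/2$.

Let $\psi^+_j=\sum_{a_i>0}a_i\log(|\sigma_i|^2+j^{-1})$, so that $C\psi\leq\psi_j^+\leq C$. The approximate flow satisfies $\dot\omega+\omega+\Ric(\omega)=\chi-\ddb\log\Omega_j$. This form is bounded below by $-(C\omega_M+\ddb\psi_j^+)$, and the form in parentheses is semi-positive. With $S=\tr_\omega\omega_M$, the Chern-Lu inequality gives $\Box(\log S+\psi_j^+)\leq1+CS$. For $1/2\leq t\leq T$ we also have $\Box(e^{-T}\psi-\varphi)\leq C-e^{-T}S$ on $X_\reg$. If $A$ is large, then
\[
Q=(t-\tfrac12)(\log S+\psi_j^+)+A(e^{-T}\psi-\varphi)
\]
satisfies $\Box Q\leq C_T-S$. It tends to $-\infty$ along $E$, so $Q\leq C_T$ by the maximum principle. This is the first part of \eqref{poly}.

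Finally, $\ddb\psi\leq\omega_M+C[E]$ as currents. Integration by parts gives
\[
\int_{\{\psi>-k\}}\sqrt{-1}\partial\psi\wedge\bar\partial\psi\wedge\omega_j^{N-1}
\leq\int_M|\psi|\,\omega_M\wedge\omega_j^{N-1}+Ck\int_E\omega_j^{N-1}.
\]
The first term on the right is bounded by the Chern-Levine-Nirenberg inequality. The second is $O(k/j)$, because $E$ is exceptional. Let $j\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{lma}\label{MP}
Let $1\leq t_1<t_2$, and let $Q:X_\reg\times[t_1,t_2]\to[-\infty,\infty)$ be continuous, with $Q\leq C|\psi|$ and $Q(t_1)\leq0$. Suppose that on $\{Q>0\}$ it is $C^2$ in space and $C^1$ in time, with $\Box Q\leq0$. Then $Q\leq0$.
\end{lma}

\begin{proof}
Take $\eta_k=\eta(\psi/k)$. Since $\partial_t\mu=\dot u\mu\leq C\mu$,
\[
\frac d{dt}\int\eta_k^2Q_+^2\,d\mu\leq C\int\eta_k^2Q_+^2\,d\mu+C\int Q_+^2|\nabla\eta_k|^2d\mu .
\]
The last integral is at most $C\int_{\{\psi\leq-k\}}|\nabla\psi|^2d\mu$. Its time integral tends to zero by \eqref{poly}. Now apply Gronwall's inequality.
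\end{proof}

\begin{lma}\label{Schwarz}
For $t\geq2$ we have $\chi\leq C\omega$. For $s\geq3$,
\[
\int_s^{s+1}\!\!\int_X\bigl(|\nabla u|^2+|\nabla df|^2\bigr)\,\Omega\,dt\leq C .
\]
\end{lma}

\begin{proof}
On $X_\reg$ we have $\Box\log\tau\leq1+C\tau$. For large $A$, the function $Q=\log\tau-Au+\log\frac{t-1}t-k$ satisfies $\Box Q\leq C-\tau+(t-1)^{-1}$. If $k$ is large, this is negative wherever $Q>0$. By \eqref{poly}, Lemma \ref{MP} applies, and gives the first assertion.

We record a consequence that will be used repeatedly. Let $w\geq0$ be bounded and locally Lipschitz on $X_\reg$, with $\Box w\leq p-q$ in the sense of distributions, where $p$ is integrable and $q\geq0$. Let $\zeta\geq0$ be a smooth function of the base point and of time. Testing against $\zeta\eta_k$ and using \eqref{cutoff}, we get
\begin{equation}\label{IBP}
\frac d{dt}\int w\zeta\,d\mu+\int q\zeta\,d\mu\leq\int\bigl(p\zeta+w(\partial_t+\Delta+C)\zeta\bigr)d\mu .
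\end{equation}
Applying this to $\Box u^2\leq C-2|\nabla u|^2$ and $\Box\tau\leq C-|\nabla df|^2$ finishes the proof.
\end{proof}

\subsection{Families of log terminal fibres}
Fix $z_0\in\Sigma^\circ$ and a coordinate ball $B$ centred at $z_0$, which we shrink when needed. Write $\Omega=\Omega_z\otimes\chi^m$ on $X^\circ$. Then $\Omega_z$ is the adapted volume form of the Calabi-Yau variety $X_z$, and has total mass $c_0F(z)$. Let $\nu_z$ be the corresponding probability measure. The fibres are connected and normal, so their regular parts are connected.

Embed $X$ in a projective space, and choose a linear projection $\varpi$ to $\mathbb{CP}^n$ whose centre misses $X_{z_0}$. Choose a homogeneous polynomial $P$, not identically zero on $X_{z_0}$, such that $(f,\varpi)$ is \'etale on $f^{-1}(B)\setminus\{P=0\}$. We write $|P|\leq1$ for its Fubini-Study norm. By the \L ojasiewicz inequality, the density $\Omega_z/\varpi^*\omega_{FS}^n$ and the function $|P|$, together with their first derivatives in the coordinates $(f,\varpi)$, are bounded by a negative power of $|P|$.

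The next two lemmas are close to results of \cite{Tak,DNGG} for one-parameter families. We give proofs over a base of any dimension.

\begin{lma}\label{integrable}
The function $F$ is positive and H\"older continuous near $z_0$. There is $\kappa>0$ such that $\int_{X_z}|P|^{-2\kappa}d\nu_z\leq C$ for all $z$ near $z_0$.
\end{lma}

\begin{proof}
Choose a rational $\kappa>0$ such that the pair $(X_{z_0},2\kappa\{P=0\})$ is klt. Put $I(z)=\int_{X_z}|P|^{-4\kappa}\Omega_z$.

We use the fibre product trick of Viehweg. The $l$-fold fibre product of $f$ is flat with normal fibres near $z_0$. It is therefore normal, and its canonical divisor is $\mathbb Q$-Cartier. Give it the boundary obtained by pulling back $2\kappa\{P=0\}$ from each factor. The central fibre is a product of klt pairs, so it is klt. Applying inversion of adjunction \cite[Theorem 5.50]{KM} along a flag of smooth subvarieties through $z_0$, we find that the total space is klt near that fibre. This means that $I\in L^l$ near $z_0$, for each $l$.

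Take a smooth dyadic partition of unity $\sum_j\eta_0(2^j|P|)=1$, and put $V_j(z)=\int_{X_z}\eta_0(2^j|P|)\Omega_z$. Then $V_j\leq C2^{-4\kappa j}I$. The polynomial bounds above give $|\nabla V_j|\leq C2^{Kj}$ for some $K$. Averaging over a ball of radius $\varrho$ about $z$,
\[
V_j(z)\leq C_l\,2^{-4\kappa j}\varrho^{-2m/l}+C\varrho\,2^{Kj}.
\]
Take $\varrho=2^{-(K+3\kappa)j}$ and fix $l$ large. Then $V_j\leq C2^{-3\kappa j}$ near $z_0$. This bounds $\int|P|^{-2\kappa}\Omega_z$. With the gradient bound, it also shows that $c_0F=\sum V_j$ is H\"older continuous. Positivity is clear.
\end{proof}

\begin{lma}\label{osc}
Let $z$ be near $z_0$, and let $\xi$ be a bounded $\omega_0$-psh function on $X_z$ with $(\omega_0+\ddb\xi)^n=W\nu_z$ and $\|W\|_{L^2(\nu_z)}\leq A$. Then $\osc\xi\leq C(A)$.
\end{lma}

\begin{proof}
We verify the hypothesis of Theorem \ref{Linfty} on a resolution of $X_z$, uniformly in $z$. After adding a fixed bounded function, any $\omega_0$-psh function becomes $C\varpi^*\omega_{FS}$-psh. Let $\xi$ be such a function, with $\sup\xi=0$.

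Its maximum over the sheets of $\varpi$ is $C\omega_{FS}$-psh on $\mathbb{CP}^n$, with supremum zero. Fix a small ball in $\mathbb{CP}^n$ over which $\varpi$ is unramified for all $z$ near $z_0$. On one of the sheets over this ball, $\sup\xi\geq-C$. The sheets are joined by fixed chains of coordinate balls, since $(X_{z_0})_\reg$ is connected. Hence $\xi$ is bounded in $L^1$ on all of them.

The sum $\varpi_*\xi$ over the sheets is therefore a quasi-psh function on $\mathbb{CP}^n$ with bounded $L^1$ norm, and it lies below $\xi$ on each sheet. Skoda's theorem gives $\int_{X_z}e^{-a\xi}\varpi^*\omega_{FS}^n\leq C$ for a uniform $a>0$. By Lemma \ref{integrable} and the polynomial bound on its density, $\nu_z$ is bounded in $L^p(\varpi^*\omega_{FS}^n)$ for some $p>1$. H\"older's inequality completes the proof.
\end{proof}

Let $D_\chi$ be the product of the $m$ largest eigenvalues of $\chi$ with respect to $\omega$. Since $\binom Nm\chi^m\wedge\omega^n=D_\chi\omega^N$, equation \eqref{MA} gives
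\begin{equation}\label{J}
(e^t\omega|_{X_z})^n=v_0J\nu_z,\qquad J=e^uFD_\chi,\qquad\int_{X_z}J\,d\nu_z=1 .
\end{equation}
The last identity holds because $e^t\omega|_{X_z}=\omega_0+\ddb(e^t\varphi)$ has a bounded potential. Over $B$ the function $J$ is bounded, so Lemma \ref{osc} gives
\begin{equation}\label{fibreosc}
\osc_{X_z}\bigl(e^t\varphi\bigr)\leq C\qquad(z\in B,\ t\geq2).
\end{equation}
The next argument adapts \cite{Tos,FZ,Li}.

\begin{prop}\label{equiv}
For each compact $K\subset X^\circ$ there is $C$ such that, on $K\times[3,\infty)$,
\[
C^{-1}(\chi+e^{-t}\omega_0)\leq\omega\leq C(\chi+e^{-t}\omega_0).
\]
\end{prop}

\begin{proof}
On $B$ let $\underline\varphi=v_0^{-1}\int_{X_z}\varphi\,\omega_0^n$. It is continuous by Lemma \ref{integrable}, and it is $C^1$ in $t$ with bounded time derivative. As currents,
\[
\ddb\underline\varphi\geq-Cf_*\omega_0^{n+1}\geq-C\chi ,
\]
where the last step uses $\omega_0^{n+1}\wedge\chi^{m-1}\leq C\Omega$ and the bound on $F$. Fix $T$, and mollify $\underline\varphi$ in $z$ with an error of at most $e^{-T}$ on $[2,T]$. Then $|\varphi-\underline\varphi|\leq Ce^{-t}$ by \eqref{fibreosc}, and $\Box(e^t\underline\varphi)\leq Ce^t$ by Lemma \ref{Schwarz}. The constants do not depend on $T$.

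Put $S=\tr_\omega\omega_0$. Locally $\omega_0$ is the restriction of a smooth K\"ahler metric on an ambient manifold, so $\Box\log S\leq1+CS$. Also $\Box(-e^t\varphi)\leq Ce^t-S$. Let $\zeta$ be a cut-off function on $B$. For large $A$,
\[
Q=\log(e^{-t}S)-Ae^t(\varphi-\underline\varphi)+2\log\zeta+\log\tfrac{t-2}{t-1}-k
\]
satisfies $\Box Q\leq-S+C\bigl(e^t+\zeta^{-2}+(t-2)^{-1}\bigr)$. If $k$ is large, independently of $T$, this is negative on $\{Q>0\}$. Lemma \ref{MP} gives $\omega\geq C^{-1}e^{-t}\omega_0$ where $\zeta=1$. With Lemma \ref{Schwarz}, this proves the lower bound. The upper bound follows from \eqref{MA}, since $\Omega\leq C\chi^m\wedge\omega_0^n$ on $K$.
\end{proof}

\subsection{Convergence in measure}
Let $X'\subset X^\circ$ be the preimage of a Zariski open set on which $\omega_\Sigma$ is a smooth K\"ahler metric. On $X'$, let $\lambda_1,\dots,\lambda_m$ be the nonzero eigenvalues of $\omega_\Sigma$ with respect to $\omega$.

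\begin{prop}\label{measure}
As $t\to\infty$, $u\to\phi$ in $L^2(\Omega)$. As $s\to\infty$, each $\lambda_a$ tends to $1$ in measure on $X\times[s,s+1]$. Moreover, $\omega_\Sigma$ is a locally H\"older continuous K\"ahler metric on $\Sigma^\circ$.
\end{prop}

\begin{proof}
Put $w=u-\phi$, $\nu=e^\phi\Omega$ and $\sigma=\sum\lambda_a$. On $X'$ we have
\[
\mu=e^w\nu,\qquad\Box w=\sigma-m,\qquad\textstyle\prod\lambda_a=Je^{-w}.
\]
Cohomology gives $\int e^wd\nu=\int d\nu+O(e^{-t})$.

We first show that
\begin{equation}\label{Jweak}
\int_s^{s+1}\!\!\int_X|J-1|\,d\nu\,dt\to0 .
\end{equation}
By Lemma \ref{Schwarz}, $\nabla(e^uD_\chi)$ is bounded in $L^2$ on $X\times[s,s+1]$. By Proposition \ref{equiv}, the derivatives of $J$ along the fibres tend to zero in $L^2_\loc(X^\circ\times[s,s+1])$. Over $B$, the function $J$ is bounded and has fibre mean one. The regular parts of the fibres are connected, and $\nu_z\{|P|<\delta\}\leq C\delta^{2\kappa}$. So the Poincar\'e inequality in charts gives \eqref{Jweak} over any compact set $V\subset\Sigma^\circ$. By \eqref{J}, the rest of $X$ contributes at most $2\nu(X\setminus f^{-1}V)$, which is arbitrarily small.

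Let $\eta_k$ be cut-off functions for $X\setminus X'$. Since $\nu=e^{-w}\mu$,
\[
\int\eta_k^2\Delta w\,d\nu=\int\bigl(\eta_k^2|\nabla w|^2-2\eta_k\operatorname{Re}\langle\nabla\eta_k,\nabla w\rangle\bigr)d\nu\geq-\int|\nabla\eta_k|^2d\nu .
\]
Put $I(t)=-\int w\,d\nu$. By \eqref{cutoff} and Fatou's lemma,
\begin{equation}\label{I}
I(t_2)-I(t_1)\leq-\int_{t_1}^{t_2}\!\!\int(\sigma-m)\,d\nu\,dt .
\end{equation}
Now $\sigma\geq m(Je^{-w})^{1/m}\geq m-w-C|J-1|$. Hence $I'\leq-I+C\int|J-1|d\nu$ in the sense of distributions, and \eqref{Jweak} gives $\limsup I\leq0$. On the other hand,
\[
I+O(e^{-t})=\int(e^w-1-w)\,d\nu\geq C^{-1}\int w^2d\nu .
\]
So $I\to0$ and $w\to0$ in $L^2$. Then $\prod\lambda_a\to1$ in $L^1(X\times[s,s+1])$. By \eqref{I}, the nonnegative function $\sigma-m(\prod\lambda_a)^{1/m}$ tends to zero in $L^1$. Thus each $\lambda_a\to1$ in measure.

It follows from Lemma \ref{Schwarz} that $\omega_\Sigma\geq C^{-1}\chi$ on a Zariski open set. By \eqref{base} and Lemma \ref{integrable}, $\omega_\Sigma\leq C\chi$ on its intersection with $B$. Both inequalities extend to $B$ as currents, because $\phi$ is continuous. So $\phi$ has bounded Laplacian on $B$, the density $e^\phi F$ is H\"older continuous, and Theorem \ref{C2a} applies.
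\end{proof}

\section{$C^\a$ estimate of the K\"ahler-Ricci flow}

\subsection{The local system}
Fix the ball $B$, a smaller concentric ball $B'$, and a smooth potential $\phi_0$ for $\chi$ on $B$. Assume that $F\in C^\b(B)$ with $0<\b<2$. Let $s$ be large and put $\e=e^{-s}$.

In this section and the next, $\omega(t)$ for $|t|\leq1/2$ denotes the unnormalized flow $(1+t)\,\omega(s+\log(1+t))$. Its class on each fibre is $\e[\omega_0]$. Define
\[
U=u(s+\log(1+t))+\phi_0+m\log(1+t),\qquad H^{a\bar b}=\langle dz^a,dz^b\rangle_{\omega(t)} .
\]
Put $D=\det H$ and $\mathsf F=e^{-\phi_0}F\det(\chi_{a\bar b})$. The functions $U$ and $H$ are smooth on $X_\reg\cap f^{-1}(B)$ and uniformly bounded, and $\Ric(\omega)=-\ddb U$. The measure $\mu=\e^{-n}\omega^N$ is a constant multiple of $e^U\mathsf F\,\nu_z\otimes dV(z)$, and $\partial_t\mu=(\Delta U)\mu$. We have
\begin{equation}\label{system}
\Box U=0,\qquad\Delta U\leq C,\qquad\Box H^{a\bar b}=-\langle\nabla dz^a,\nabla dz^b\rangle .
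\end{equation}
In particular $\Box H\leq0$ as a Hermitian matrix, and \eqref{IBP} remains valid. Equation \eqref{J} becomes $J=\mathsf Fe^UD$, so
\begin{equation}\label{constraint}
\int_{X_z}e^U\det H\,d\nu_z=\frac1{\mathsf F(z)}\qquad\text{for all }(z,t).
\end{equation}
Since $D$ is the squared norm of the holomorphic form $dz^1\wedge\dots\wedge dz^m$, we have $\Box\log(D+\delta)\leq0$ for $\delta>0$. Hence $\Theta=(D+\delta)^{1/2n}$ satisfies
\begin{equation}\label{Theta}
\Box\Theta^2\leq-4|\nabla\Theta|^2 .
\end{equation}

Given a centre $z'\in B'$, let $Q_r=B_r(z')\times(-r^2,r^2)$. Write $\av g_r$ for the mean of $g$ over the preimage of $Q_r$, with respect to $\nu_z\otimes dV\otimes dt$. Set
\[
Y=(H,U),\qquad r_\e=\sqrt\e\,|\log\e| .
\]
An \emph{affine} function is a real affine function $L=(L_H,L_U)$ of $z$, independent of $t$. It satisfies $\Box L=0$. The goal of this section is the following estimate.

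\begin{thm}\label{Campanato}
There are $r_0,s_0,C>0$ such that for all $s\geq s_0$, $z'\in B'$ and $r\in[r_\e,r_0]$, there is an affine function $L_r$ with
\[
\av{|Y-L_r|}_r\leq Cr^\b,\qquad r|\nabla L_r|\leq Cr^{\b/2}.
\]
\end{thm}

\subsection{A Hardy inequality and compactness}
The volume form of $\omega|_{X_z}$ is comparable to $\e^nD\nu_z$, and $D$ has no positive lower bound near the singular points. The term involving $\Theta$ below compensates for this.

\begin{lma}\label{Hardy}
For $z\in B$, $|t|\leq1/2$, $0<\delta<1$, and any bounded smooth function $G$ on $X_\reg$ near $X_z$,
\begin{multline*}
\int_{X_z}G^2|P|^{-\kappa/n}\Bigl(\frac D{D+\delta}\Bigr)^{1-\frac1n}d\nu_z\\
\leq C\int_{X_z}G^2d\nu_z+C\e\int_{X_z}\bigl(|\nabla G|^2+G^2|\nabla\Theta|^2\bigr)d\nu_z .
\end{multline*}
The constant $C$ does not depend on $z,t,s,\delta$ or $G$.
\end{lma}

\begin{proof}
Let $\omega_1=\e^{-1}\omega|_{X_z}$, so that $\omega_1^n=v_0J\nu_z$. Let $\omega_2\in[\omega_0|_{X_z}]$ have a bounded potential and solve $\omega_2^n=c_z|P|^{-\kappa}\nu_z$. It exists and is smooth on $\{P\neq0\}$ by \cite{EGZ09} and \cite[Appendix B]{BBEGZ}. The constant $c_z$ is comparable to $1$. By Lemmas \ref{integrable} and \ref{osc}, $\omega_2=\omega_1+\ddb\xi$ with $|\xi|\leq C$. The arithmetic-geometric mean inequality gives
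\[
\Delta_{\omega_1}\xi\geq C^{-1}|P|^{-\kappa/n}J^{-1/n}-n .
\]
If $h$ has compact support in $X_z\setminus\{P=0\}$, integration by parts gives
\[
\int h^2e^\xi\Delta_{\omega_1}\xi\;\omega_1^n\leq\int e^\xi|\nabla h|_{\omega_1}^2\,\omega_1^n .
\]
Now $|\nabla h|^2_{\omega_1}\leq\e|\nabla h|^2_\omega$, and $J$ is comparable to $D$. Therefore
\[
\int h^2|P|^{-\kappa/n}D^{1-\frac1n}d\nu_z\leq C\int\bigl(h^2+\e|\nabla h|^2\bigr)D\,d\nu_z .
\]
By \eqref{cutoff} for $\omega_1$, this extends to all bounded smooth $h$. Take $h=G(D+\delta)^{\frac1{2n}-\frac12}$. Then $h^2D\leq CG^2$ and $|\nabla h|^2D\leq C|\nabla G|^2+CG^2|\nabla\Theta|^2$, which proves the lemma.
\end{proof}

\begin{prop}\label{compact}
Consider sequences $s_i\to\infty$, $z_i'\in B'$ and $r_i\to0$ with $r_i\geq r_{\e_i}$. Suppose $\av{|Y-Y_\infty|}_{r_i}\to0$ for a constant $Y_\infty=(H_\infty,U_\infty)$. Let $g_i$ be real smooth functions on $X_\reg$ over $Q_{r_i}$, with
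\[
|g_i|\leq\e_i^{-3},\qquad\av{|g_i|+r_i^2|\Box g_i|}_{3r_i/4}\leq C .
\]
Identify $Q_{r_i}$ with $Q_1$ by parabolic scaling. After passing to a subsequence, there is a function $g(z,t)\in L^1(Q_{1/2})$ such that $\av{|g_i-g|}_{r_i/2}\to0$.

If moreover $\av{r_i^2(\Box g_i)_+}_{3r_i/4}\to0$, then $\Box_\infty g\leq0$ in the sense of distributions, where $\Box_\infty=\partial_t-H_\infty^{a\bar b}\partial_a\partial_{\bar b}$.
\end{prop}

\begin{proof}
Rescale $z$ by $r_i^{-1}$, and $t$ and $\omega$ by $r_i^{-2}$. This leaves $H$ unchanged and multiplies the constant in \eqref{IBP} by $r_i^2$. It replaces $\e$ in Lemma \ref{Hardy} by $\e_i'=\e_i/r_i^2\leq|\log\e_i|^{-2}$. We may assume $z_i'\to z_\infty$. Integrals are taken over the preimages of cylinders between $Q_{1/2}$ and $Q_{3/4}$, which we shrink slightly at each step. Spatial integrals are normalized by the factor $r_i^{-2m}$.

\smallskip
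\emph{Step 1: energy estimates.} Put $G=(1+g_i^2)^{1/4}$. Then $\Box G^2\leq|\Box g_i|$. For $0<a\leq1$, define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(x)=(1+|x|)^{-1-a}$, so that $|\Phi'|\leq1/a$. Applying \eqref{IBP} to $G^2$ and to $\Phi(g_i)$ gives
\begin{equation}\label{energy}
\sup_t\int|g_i|\leq C,\qquad\iint\frac{|\nabla g_i|^2}{(1+|g_i|)^{1+a}}\leq\frac Ca .
\end{equation}

\emph{Step 2: no concentration near $\{P=0\}$.} Take $a=|\log\e_i|^{-1}$. Then $(1+|g_i|)^a\leq C$, so $\iint|\nabla G|^2\leq C|\log\e_i|$. By \eqref{Theta} and the Cauchy-Schwarz inequality,
\[
\Box(G^2\Theta^2)\leq C|\Box g_i|+C|\nabla G|^2-2G^2|\nabla\Theta|^2 .
\]
So \eqref{IBP} gives $\iint G^2|\nabla\Theta|^2\leq C|\log\e_i|$, uniformly in $\delta$. Integrate Lemma \ref{Hardy} over the base and over time, and let $\delta\to0$. Since $\e_i'|\log\e_i|\leq1$, we obtain
\begin{equation}\label{noconc}
\iint|g_i|\,|P|^{-\kappa/n}\leq C .
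\end{equation}

\emph{Step 3: compactness.} Near a point of $(X_{z_\infty})_\reg$, take holomorphic coordinates $(z,y)$ in which $f$ is the projection. In the rescaled variables, Proposition \ref{equiv} gives
\[
|\partial_zg_i|^2+(\e_i')^{-1}|\partial_yg_i|^2\leq C|\nabla g_i|^2 .
\]
We argue as in \cite{BocGal}. Fix $a$ so small that $p=(1-a)(1+1/N)>1+a$. By \eqref{energy}, the functions $(1+|g_i|)^{(1-a)/2}$ are bounded in $L^\infty_tL^2\cap L^2_tW^{1,2}$ on the chart. The parabolic Sobolev inequality in real dimension $2N$ bounds $g_i$ in $L^p$. By \eqref{energy} and the Cauchy-Schwarz inequality, $\partial_zg_i$ is bounded in $L^1$ and $\partial_yg_i\to0$ in $L^1$.

Let $c_i(z,t)$ be the average of $g_i$ over $y$ in one fixed chart. Then $c_i$ is bounded in $L^p$, and $\partial_zc_i$ is bounded in $L^1$. Since $(X_{z_\infty})_\reg$ is connected, $g_i-c_i\to0$ in $L^1$ on every such chart. By \eqref{noconc} and Lemma \ref{integrable}, the integrals of $|g_i|$ and $|c_i|$ over $\{|P|<\delta\}$ tend to zero with $\delta$, uniformly in $i$. Hence
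\[
\iint|g_i-c_i|\to0 ,
\]
and the functions $g_i$ are uniformly integrable.

Let $\zeta(z)\geq0$ be a test function. The functions $t\mapsto\int(g_i)_\pm\zeta\,d\mu$ are bounded. By \eqref{IBP}, their derivatives are bounded above by a sequence that is bounded in $L^1$. So they have uniformly bounded variation. The density $e^U\mathsf F$ is bounded and tends in measure to a positive constant. It follows that the functions $t\mapsto\int c_i\zeta\,dV$ are precompact in $L^1$. Together with the bound on $\partial_zc_i$, this shows that $c_i$ is precompact in $L^1(Q_{1/2})$. Let $g$ be a limit.

\smallskip
\emph{Step 4: the limiting inequality.} For $k>0$ we have $\Box(g_i+k)_+\leq(\Box g_i)_+$. Apply \eqref{IBP}, noting that $\Delta\zeta=H^{a\bar b}\zeta_{a\bar b}$. The matrix $H$ is bounded and tends to $H_\infty$ in measure. Passing to the limit gives $\Box_\infty(g+k)_+\leq0$. Subtract $k$ and let $k\to\infty$.
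\end{proof}

By \eqref{constraint}, any limit $Y_\infty$ as above satisfies $e^{U_\infty}\det H_\infty=1/\mathsf F(z_\infty)$. Since $0\leq H_\infty\leq C$, the operators $\Box_\infty$ are uniformly parabolic, with constants independent of the sequence.

\subsection{Decay of the excess}

\begin{proof}[Proof of Theorem \ref{Campanato}]
Fix $\b<\b_1<2$.

\begin{claim}\label{decay}
There are $\theta\in(0,1/4)$, $\delta>0$ and $A>0$ with the following property. Suppose $s\geq\delta^{-1}$ and $r_\e\leq r\leq\delta$. Let $L$ be affine, with
\[
\mathcal E:=\av{|Y-L|}_r\leq\delta,\qquad\mathcal S:=r|\nabla L|\leq\delta .
\]
Then there is an affine $L'$ with $\av{|Y-L'|}_{\theta r}\leq\theta^{\b_1}\mathcal E+A(r^\b+\mathcal S^2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{decay}]
We fix $\theta$ at the end. Suppose the claim fails with $\delta=1/i$ and $A=i$, for every $i$. The choice $L'=L$ gives at most $\theta^{-2m-2}\mathcal E$ on the left, so
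\begin{equation}\label{negligible}
(r_i^\b+\mathcal S_i^2)/\mathcal E_i\to0 .
\end{equation}
After passing to a subsequence, $L_i$ tends to a constant $Y_\infty$ on the rescaled cylinders. Put $g_i=(Y-L_i)/\mathcal E_i$. Since $\mathcal E_i\geq r_i^2\geq\e_i$ for large $i$, we have $|g_i|\leq C\e_i^{-1}$.

We bound $\Box g_i$, omitting the index. Let $\zeta$ be a cut-off function on $Q_r$, equal to $1$ on $Q_{3r/4}$. By \eqref{system}, $|\Delta U|\leq C-\Delta U$. Integrating by parts with the help of \eqref{cutoff},
\[
\iint\zeta|\Delta U|\,d\mu\,dt\leq\iint\bigl(C\zeta-(U-L_U)\Delta\zeta\bigr)d\mu\,dt .
\]
Thus $r^2\av{\zeta|\Delta U|}_r\leq C(r^2+\mathcal E)\leq C\mathcal E$. The function $w=\tr(H-L_H)$ is bounded, and $|\Box H|\leq-C\Box w$. In the same way,
\[
\iint\zeta(-\Box w)\,d\mu\,dt\leq\iint w\,(\partial_t\zeta+\Delta\zeta+\zeta\Delta U)\,d\mu\,dt .
\]
Hence $r^2\av{|\Box H|}_{3r/4}\leq C\mathcal E$.

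So Proposition \ref{compact} applies to each real component of $g_i$. We obtain a strong $L^1$ limit $(h,k)$ on $Q_{1/2}$, with uniformly bounded $L^1$ norm. By \eqref{system},
\[
\Box_\infty k=0,\qquad\Box_\infty h\leq0\ \text{ as a Hermitian matrix.}
\]

Now we linearize \eqref{constraint}. Write $\Gamma(Y)=e^U\det H$. The functions $Y$ and $L_i$ are bounded and tend to $Y_\infty$ in measure, and $g_i$ converges in $L^1$. Therefore
\[
\mathcal E_i^{-1}\int_{X_z}\bigl(\Gamma(Y)-\Gamma(L_i)\bigr)d\nu_z\to\Gamma(Y_\infty)\bigl(k+\tr(H_\infty^{-1}h)\bigr)\quad\text{in }L^1(Q_{1/2}).
\]
By \eqref{constraint}, the left side equals $\mathcal E_i^{-1}(1/\mathsf F-\Gamma(L_i))$. This differs from an affine function by $O((r_i^\b+\mathcal S_i^2)/\mathcal E_i)$, which tends to zero by \eqref{negligible}. So $k+\tr(H_\infty^{-1}h)$ is affine, and $\tr(H_\infty^{-1}\Box_\infty h)=0$. Since $\Box_\infty h\leq0$, it follows that $\Box_\infty h=0$.

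By the interior estimates for the heat equation, $(h,k)$ is within $C_*\theta^2$ of an affine function $L_\infty$ on $Q_\theta$. The constant $C_*$ does not depend on $\theta$ or on the sequence. Choose $\theta$ with $C_*\theta^2<\theta^{\b_1}$. For large $i$, the function $L_i+\mathcal E_iL_\infty$, scaled back, satisfies the conclusion of the claim. This is a contradiction.
\end{proof}

We iterate the claim. Let $\eta>0$ be small. By Proposition \ref{measure}, as $s\to\infty$,
\begin{equation}\label{Ylimit}
Y\to\bigl((1+t)^{-1}H_\Sigma,\ \phi+\phi_0+m\log(1+t)\bigr)\quad\text{in }L^1,
\end{equation}
where $H_\Sigma$ is the inverse matrix of $\omega_\Sigma$. The limit is continuous. We can therefore choose $r_0\leq\delta$ with $r_0^\b\leq\eta^2$, and then $s_0$, such that for $s\geq s_0$ and every centre there is a constant $L_0$ with $\av{|Y-L_0|}_{r_0}\leq\eta$.

Let $r_k=\theta^kr_0$, and let $L_k,\mathcal E_k,\mathcal S_k$ be the quantities produced by the claim. Comparing two affine functions on $Q_{r_{k+1}}$ gives $\mathcal S_{k+1}\leq\theta\mathcal S_k+C_\theta(\mathcal E_k+\mathcal E_{k+1})$. Suppose that $\mathcal E_j\leq\eta\theta^{j\b}$ for $j\leq k$. Since $\mathcal S_0=0$ and $\b/2<1$, we get $\mathcal S_k\leq C_1\eta\theta^{k\b/2}$, with $C_1$ independent of $k$ and $\eta$. If $\eta$ is small and $r_k\geq r_\e$, the claim applies again and gives
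\[
\mathcal E_{k+1}\leq\eta\theta^{k\b}\bigl(\theta^{\b_1}+A\eta+AC_1^2\eta\bigr)\leq\eta\theta^{(k+1)\b}.
\]
This closes the induction and proves the theorem.
\end{proof}

We note two consequences. Let $Y_*=(H_*,U_*)$ be the value of $L_{r_\e}$ at the centre. Summing over the scales gives
\begin{equation}\label{Hstar}
\av{|Y-Y_*|}_r\leq Cr^{\b/2}\qquad(r_\e\leq r\leq r_0).
\end{equation}
Also, $J=\mathsf F\Gamma(Y)$ differs from a function on the base by at most $C|Y-L_r|$, and has fibre mean one. Hence
\begin{equation}\label{Jrate}
\av{|J-1|}_r\leq Cr^\b\qquad(r_\e\leq r\leq r_0).
\end{equation}

\section{Estimate of the Ricci curvature}

By Lemma \ref{integrable}, the previous section applies near every point of $\Sigma^\circ$ with some $\b>0$. We now expand $U$ to second order. Let $\mathcal P$ be the space of real polynomials $q(z,t)$ of parabolic degree at most two with $\partial_tq=H_*^{a\bar b}q_{a\bar b}$. Let $\|q\|$ be the sum of the absolute values of the coefficients of $q$ at the centre.

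\begin{prop}\label{Uexp}
Let $0<\gamma<\b/2$. For large $s$ and every centre $z'\in B'$, there is $q\in\mathcal P$ with $\|q\|\leq C$ and
\[
\av{|U-q|}_r\leq Cr^{2+\gamma}\qquad(r_\e\leq r\leq r_0).
\]
\end{prop}

\begin{proof}
We claim that there are $\theta,\delta,A>0$ with the following property. If $s\geq\delta^{-1}$, $r_\e\leq r\leq\delta$ and $q\in\mathcal P$, then some $q'\in\mathcal P$ satisfies
\begin{equation}\label{Udecay}
\av{|U-q'|}_{\theta r}\leq\theta^{2+\gamma}\av{|U-q|}_r+A(1+\|q\|)r^{2+\b/2}.
\end{equation}
Otherwise, as in Claim \ref{decay}, we obtain a sequence for which $\mathcal E_i=\av{|U-q_i|}_{r_i}$ satisfies $(1+\|q_i\|)r_i^{2+\b/2}/\mathcal E_i\to0$. Put $g_i=(U-q_i)/\mathcal E_i$, so that $|g_i|\leq\e_i^{-2}$ for large $i$. We have
\[
\Box(U-q_i)=(H-H_*)^{a\bar b}(q_i)_{a\bar b}.
\]
By \eqref{Hstar}, $\av{r_i^2|\Box g_i|}_{r_i}\to0$, and a subsequence of the constants $Y_*$ converges to a $Y_\infty$ as required in Proposition \ref{compact}. Applying that proposition to $\pm g_i$ gives a strong $L^1$ limit $g$ with $\Box_\infty g=0$. On $Q_\theta$ it is within $C_*\theta^3$ of its parabolic Taylor polynomial of degree two. Since $H_*\to H_\infty$, changing the coefficient of $t$ by $o(1)$ puts this polynomial in $\mathcal P$. If $C_*\theta^3<\theta^{2+\gamma}$, we reach a contradiction. This proves \eqref{Udecay}.

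Iterate from $q_0=0$ at the scales $r_k=\theta^k\delta$, and put $e_k=r_k^{-2}\av{|U-q_k|}_{r_k}$. Then
\[
e_{k+1}\leq\theta^\gamma e_k+C(1+\|q_k\|)r_k^{\b/2},\qquad\|q_{k+1}-q_k\|\leq C(e_k+e_{k+1}).
\]
Let $M_k=1+\max_{j\leq k}\|q_j\|$. Since $\gamma<\b/2$, the first inequality gives $e_k+e_{k+1}\leq C\theta^{k\gamma}M_k$. The second then gives $M_{k+1}\leq(1+C\theta^{k\gamma})M_k$. So $M_k$ is bounded and $e_k\leq Cr_k^\gamma$. Let $q$ be the last polynomial of the iteration. Summing the differences gives $|q-q_k|\leq Cr_k^{2+\gamma}$ on $Q_{r_k}$, and the proposition follows.
\end{proof}

\section{Proofs of the main theorems}

It remains to pass from averages to pointwise estimates. Fix a chart $(z,y)$, relatively compact in $X^\circ$, in which $f$ is the projection. We use indices $a,b$ for $z$ and $i,j$ for $y$. A \emph{box} is the part of the chart over $Q_{\sqrt\e}$, with the stretched variables $(z/\sqrt\e,\,y,\,t/\e)$. In these variables the metric $\e^{-1}\omega$ has components
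\[
g_{a\bar b},\qquad\tilde g_{a\bar j}=\e^{-1/2}g_{a\bar j},\qquad\tilde g_{i\bar j}=\e^{-1}g_{i\bar j}.
\]
By Propositions \ref{equiv} and \ref{local}, they form a uniformly positive matrix with bounded derivatives of all orders. Hence $H$ and $U$ also have bounded derivatives of all orders on boxes.

We write $w=O^*(\e^b)$ if, for every $b'<b$, each derivative of $w$ in the stretched variables is $O(\e^{b'})$, uniformly over the boxes. We use two elementary facts, shrinking the chart and the boxes as needed.
\begin{enumerate}
\item[(A)] Suppose $w$ has bounded derivatives of all orders, and its mean absolute value on each box is $O(\e^{b'})$ for all $b'<b$. Then $w=O^*(\e^b)$, by interpolation.
\item[(B)] If $w=O^*(\e^b)$, then $w|_{t=0}$ tends to zero exponentially in $s$, in the $C^\a$ norm of the original variables, for every $\a<2b$.
\end{enumerate}
Passing from a mean over $Q_{r_\e}$ to a mean over a box costs only a power of $|\log\e|$.

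\begin{proof}[Proof of Theorem \ref{main-Holder}]
The first assertion is part of Proposition \ref{measure}. If $\omega_\Sigma\in C^\b_\loc(V)$, then $F\in C^\b_\loc(V)$ by \eqref{base}. So Theorem \ref{Campanato} applies on small balls in $V$.

By (A), $Y-L_{r_\e}=O^*(\e^{\b/2})$. Two of the affine functions in Theorem \ref{Campanato}, at comparable scales $r$ and with centres at distance at most $r$, differ by $O(r^\b)$ on $Q_r$. Use the first estimate for points at distance less than $\sqrt\e$, and the second for points further apart. As in Campanato's criterion, this bounds $H|_{t=0}$ in $C^\a$ on the chart, for every $\a<\b$. Letting $s\to\infty$ and then $r\to0$ in \eqref{Hstar}, and using \eqref{Ylimit}, we see that $Y|_{t=0}\to(H_\Sigma,\phi+\phi_0)$ uniformly. Therefore $H|_{t=0}\to H_\Sigma$ in $C^\a$ for every $\a<\b$.

To control the mixed components, return to the time variable of \eqref{KRF}. For $|t-s|\leq\e/2$, put
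\[
v=e^t\varphi(t)-e^{t-1}\varphi(t-1).
\]
On each fibre, $\omega_1=e^t\omega(t)$ and $\omega_2=e^{t-1}\omega(t-1)$ differ by $\ddb v$. By \eqref{fibreosc}, $v$ has bounded oscillation there. Integration by parts, as in \cite{Blocki}, gives
\[
\int_{X_z}\sqrt{-1}\partial v\wedge\bar\partial v\wedge\omega_1^{n-1}\leq\int_{X_z}v\,(\omega_2^n-\omega_1^n)\leq C\int_{X_z}|J(t)-J(t-1)|\,d\nu_z .
\]
In particular $\bar\partial_yv$ is bounded in $L^2$ on each fibre of the chart. In the stretched variables, $\ddb v$ has bounded derivatives of all orders, and $\e\,\partial_tv$ is a bounded combination of $u(t)$ and $u(t-1)$. By elliptic regularity, $\bar\partial_yv$ has bounded derivatives of all orders. Apply \eqref{Jrate} at the times $s$ and $s-1$, and then (A). This gives $\bar\partial_yv=O^*(\e^{\b/4})$. Differentiating once more,
\begin{equation}\label{recursion}
\begin{aligned}
\tilde g_{a\bar j}(s)-e^{-1/2}\tilde g_{a\bar j}(s-1)&=O^*(\e^{\b/4}),\\
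\tilde g_{i\bar j}(s)-\tilde g_{i\bar j}(s-1)&=O^*(\e^{\b/4}).
\end{aligned}
\end{equation}
Since $\b/4<1/2$, iterating the first line and using (A) gives $\tilde g_{a\bar j}=O^*(\e^{\b/4})$. By the formula for the inverse of a block matrix,
\[
g_{a\bar b}-(H^{-1})_{a\bar b}=O^*(\e^{\b/2}),\qquad g_{a\bar j}=O^*(\e^{1/2+\b/4}),\qquad g_{i\bar j}=O^*(\e).
\]
By (B), all three tend to zero in $C^\a$ for $\a<\b$. This proves the convergence.

The last assertion of the theorem follows because $\omega_\Sigma$ is locally H\"older continuous on $\Sigma^\circ$ and smooth on a Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Ricci}]
By Proposition \ref{Uexp} and (A), $U-q=O^*(\e^{1+\gamma/2})$. Since $\Ric(\omega)=-\ddb U$, on each box we have
\[
|\Ric(\omega)+\ddb q|_\omega\leq C\e^{\gamma/4}.
\]
The limit of $U$ in \eqref{Ylimit} is a $C^2$ function whose complex Hessian is $\omega_\Sigma$. Letting $s\to\infty$ and then $r\to0$ in Proposition \ref{Uexp} shows that $\ddb q-\omega_\Sigma(z')\to0$, uniformly in the centre $z'$. Since $\chi\leq C\omega$, the first assertion follows.

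By the second line of \eqref{recursion} and (B), the sequence $\tilde g_{i\bar j}(s+k)$ converges exponentially as $k\to\infty$, uniformly for $s$ in a unit interval. The convergence is smooth in $y$, and holds in $C^\a$ jointly in $(z,y)$ for $\a<\b/2$. By \eqref{base}, $J=\mathsf F\Gamma(Y)$ tends to $1$ locally uniformly on $X^\circ$. By \eqref{fibreosc}, the limit on $X_z$ has a bounded potential, and by \eqref{J} its volume form is $v_0\nu_z$. It is therefore the unique singular Ricci-flat metric in $[\omega_0|_{X_z}]$ \cite{EGZ09}. In particular it does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sharp}]
Since $m=1$, the base is a smooth curve and $f$ is flat. So (i) implies (ii) by Theorem \ref{main-Holder}, and (ii) clearly implies (iii).

Assume (iii). Let $z$ be a coordinate centred at $f(x)$, and let $X_0$ be the central fibre. By Theorem \ref{main-Holder} applied to the nearby fibres, $f^*\omega_\Sigma\leq C\omega_0$ near $x$, off $X_0$. Restricting to a local section through $x$, we see that $\omega_\Sigma$ is bounded near $z=0$. By \eqref{base}, so is $F$.

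Take a log resolution of $(X,X_0)$, and let $A_j$ be the log discrepancies of this pair along the boundary components $\{y_j=0\}$. The components that dominate the base have $A_j>0$. In adapted coordinates $z=\prod y_j^{b_j}$, and $\Omega_z$ is comparable to $\prod|y_j|^{2A_j}$ times the relative logarithmic volume form. A component with $A_j<0$ would make $F$ grow like a negative power of $|z|$. Two intersecting components with $A_j=0$ would make it grow at least like $|\log|z||$. Hence all $A_j\geq0$, and the components with $A_j=0$ are disjoint.

The union of these components contains the strict transform of $X_0$, so it maps onto the connected set $X_0$. The fibres of this map are connected by the Koll\'ar-Shokurov theorem \cite[Theorem 5.48]{KM}. The union is therefore connected, and consists of a single component. Thus $X_0$ is reduced and irreducible, and $(X,X_0)$ is plt near $X_0$. By \cite[Theorem 5.50 and Proposition 5.51]{KM}, $X_0$ is normal with log terminal singularities.
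\end{proof}

\end{document}
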